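\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathbb A}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\jj}{j}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rmod}{\mathcal R\text{-}mod}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Modality in positive characteristic]{The Modality of Semi-Quasihomogeneous Singularities in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
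Arnol'd conjectured that the modality of a semi-quasihomogeneous singularity equals its inner modality, a number which can be read off from the weights. Varchenko proved this over the complex numbers by means of mixed Hodge theory. We prove it in characteristic $p$ whenever $p$ exceeds the Milnor number $\mu$, the weighted degree and the socle degree of the principal part. In this range the $\mu$-constant stratum is the linear space of deformations of non-negative weight, and $\mu$-constant deformations are equimultiple. For homogeneous singularities of degree at least three the condition is just $p>\mu$, and already for plane curves the description of the stratum fails for some primes $p=(1-o(1))\mu$. The place of Hodge theory is taken by an estimate for the Frobenius operator on Dwork cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$, and let $\m$ be the maximal ideal of $K[[x]]=K[[x_1,\dots,x_n]]$, $n\ge1$. A series $g\in\m^2$ has the \emph{Jacobian ideal} $\jj(g)=\langle g_{x_1},\dots,g_{x_n}\rangle$, the \emph{Milnor algebra} $M_g=K[[x]]/\jj(g)$ and the \emph{Milnor number} $\mu(g)=\dim_KM_g$. It is \emph{isolated} if $\mu(g)<\infty$. Series which differ by an automorphism of $K[[x]]$ are \emph{right equivalent}.

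The \emph{right modality} $\rmod(g)$ of an isolated $g$ is the number of parameters on which the right equivalence classes near $g$ depend. In arbitrary characteristic it was defined by Greuel and Nguyen \cite{GN16}. If the monomials $x^\beta$, $\beta\in B$, form a basis of $\m/\m\jj(g)$, then
\begin{equation}\label{eq:unfolding}
G_t=g+\sum_{\beta\in B}t_\beta x^\beta,\qquad t\in K^B,
\end{equation}
is the \emph{semiuniversal unfolding with trivial section}. The set
\[
\Delta_\mu=\{t\mid\mu(G_t)=\mu(g)\}
\]
is the \emph{$\mu$-constant stratum}. Svoray \cite[Thm.~4.13]{Svo26} recently proved
\begin{equation}\label{eq:svoray}
\rmod(g)=\dim_0\Delta_\mu,
\end{equation}
which extends a theorem of Gabrielov \cite{Gab74} over $\mathbb C$. The problem of computing this number remains.

Give $x_i$ the weight $w_i\in\mathbb Z_{>0}$. A polynomial $f$ is \emph{quasihomogeneous}, QH for short, of type $(w;d)$ if all its monomials have weighted degree $d$. A series $g$ is \emph{semi-quasihomogeneous}, SQH for short, of type $(w;d)$ if it is the sum of an isolated QH polynomial $f\in\m^2$ of this type, its \emph{principal part}, and of terms of higher weighted degree. The algebra $M_f$ has the Poincar\'e series $\prod_i(1-T^{d-w_i})/(1-T^{w_i})$. Hence its dimension and its top degree, the \emph{socle degree}, are
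\[
\mu=\prod_{i=1}^n\Big(\frac d{w_i}-1\Big)\qquad\text{and}\qquad\sigma=\sum_{i=1}^n(d-2w_i).
\]
In every characteristic $\mu(g)=\mu$, see \cite[Sec.~2]{BGM11}. The number
\[
m_0(w;d)=\dim_K(M_f)_{\ge d}
\]
depends only on the type and is called the \emph{inner modality}.

Arnol'd \cite{Arn74} conjectured that over $\mathbb C$ the modality equals the inner modality. Gabrielov and Kushnirenko \cite{GK75} settled the homogeneous case. Varchenko \cite{Var82} settled the general case, using the mixed Hodge structure on the vanishing cohomology. Greuel \cite{Gre86} and O'Shea \cite{OSh87} deduced that $\mu$-constant deformations of QH singularities are equimultiple.

In positive characteristic these statements can fail. The right modality is known for $n=1$, where it is $\lfloor\mu/p\rfloor$ by \cite{Ngu14}, and the singularities of right modality at most two are classified \cite{GN16,Ngu19}. For a fixed type one can also transfer Varchenko's theorem to almost all characteristics by spreading out, but this does not tell which primes must be excluded. To our knowledge no general bound has been given, even for homogeneous singularities.

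We show that Arnol'd's formula $\rmod(g)=m_0(w;d)$ holds if
\begin{equation}\label{eq:bound}
p>\max\{\mu,d,\sigma\}.
\end{equation}
More precisely, we determine $\Delta_\mu$ in Theorem~\ref{thm:stratum}, and we deduce the formula and equimultiplicity in Corollaries~\ref{cor:modality} and~\ref{cor:equimult}. For $n\ge2$ condition \eqref{eq:bound} reduces to $p>\mu$ if $f$ is homogeneous of degree $d\ge3$, and also for any fixed $w$ once $d$ is large. For reduced types with $w_i\le d/2$ the right hand side of \eqref{eq:bound} is at most a constant, depending on $n$, times $\mu$. This follows from $\sigma<nd$ and the estimate for $d$ in \cite[Sec.~4]{HK12}. In Section~\ref{sec:examples} we show that $\mu$ cannot be replaced by $(1-\varepsilon)\mu$ in Theorem~\ref{thm:stratum}. We do not know whether $p>\mu$ alone suffices for those types for which $d$ or $\sigma$ exceeds $\mu$.

The main difficulty is that we cannot assume that a $\mu$-constant family lifts to a $\mu$-constant family in characteristic zero. We use a lift which need not be $\mu$-constant, and the hypothesis enters by counting points. In Section~\ref{sec:lower} we consider deformations of $f$ by terms of lower degree which keep a single critical value. Their fibres turn out to have the same number of points over finite fields as the fibres of $f$. In Section~\ref{sec:dwork} we conclude that the connection on their Dwork cohomology has a full set of convergent horizontal sections. Comparing two weighted valuations by means of Frobenius, we find that the Kodaira--Spencer class vanishes modulo $p$. The main theorems follow in Section~\ref{sec:main}. Reduction modulo $p$ was used in a different way by Pomerleano and Seidel \cite[Sec.~9]{PS26} to reprove another theorem of Varchenko, which concerns the complex monodromy.

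\section{Lower deformations and vanishing cycles}\label{sec:lower}

In this section and the next, $k$ is a field of characteristic $p$ and $f\in k[x]$ is an isolated QH polynomial of type $(w;d)$ and of order at least two. In particular $w_i<d$ for all $i$. We add a variable $s$ of weight one.

\begin{definition}
A \emph{lower deformation} of $f$ is a QH polynomial $F\in k[x,s]$ of type $((w,1);d)$ with $F(x,0)=f$. It is determined by $h=F(x,1)$, which is the sum of $f$ and of terms of lower weighted degree. We set
\[
J_F=\langle F_{x_1},\dots,F_{x_n}\rangle\subset k[x,s].
\]
We call $F$ \emph{concentrated} if $h$ vanishes at all its critical points in $\bar k^n$.
\end{definition}

\begin{lemma}\label{lem:free}
For a lower deformation $F$ the sequence $F_{x_1},\dots,F_{x_n},s$ is regular, and every monomial basis of $M_f$ is a basis of the $k[s]$-module $k[x,s]/J_F$. In particular, the Milnor numbers of the critical points of $h$ add up to $\mu$.
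\end{lemma}

\begin{proof}
These $n+1$ QH polynomials vanish simultaneously only at the origin, so they form a regular sequence. Hence the graded $k[s]$-module $k[x,s]/J_F$ has no $s$-torsion. Its reduction modulo $s$ is $M_f$, and the graded Nakayama lemma gives the basis. For the last claim put $s=1$.
\end{proof}

Now let $k$ be finite, let $F$ be concentrated and let $\ell\ne p$ be a prime. The $\ell$-adic vanishing cycles of $h$ at an isolated critical point are concentrated in degree $n-1$, see \cite[Cor.~2.10]{Ill03}. Let $\Phi$ be their direct sum over all critical points. It is a representation of the inertia group of $k((t))$, where $t$ is the coordinate on the target of $h$. By Deligne's formula \cite[Thm.~2.4]{Del73}, dimension plus Swan conductor equals the Milnor number at each critical point. So Lemma~\ref{lem:free} gives
\begin{equation}\label{eq:deligne}
\dim\Phi+\Sw\Phi=\mu.
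\end{equation}
We first check that no cycles vanish at infinity.

\begin{lemma}\label{lem:lisse}
Let $k$ be finite, $p>d$ and $F$ concentrated. Consider the map $\pi:\A^{n+1}\to\A^2$, $(x,s)\mapsto(s,t)=(s,F(x,s))$.
\begin{enumerate}
\item The sheaves $R^i\pi_!\Ql$ are lisse on $\{t\ne0\}$.
\item If $\bar\eta$ is a geometric point over $k((t))$, there is a distinguished triangle
\[
R\Gamma_c\big(h^{-1}(0)_{\bar k},\Ql\big)\longrightarrow R\Gamma_c\big(h^{-1}(\bar\eta),\Ql\big)\longrightarrow\Phi[1-n]\longrightarrow
\]
which is equivariant for the inertia group. The action on the first term is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\subset\mathbb P(w,1)\times\A^2$ be defined by $F(x,sx_0)=tx_0^d$, where $x_0$ is the additional coordinate of weight one. It is proper over $\A^2$, and on the open part $\iota:\{x_0\ne0\}\hookrightarrow X$ the projection is $\pi$.

For $i\ge1$ the chart $\{x_i\ne0\}$ of $X$ is the quotient of
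\[
Y_i=\{x_i=1,\ F(x,sx_0)=tx_0^d\}
\]
by the group of $w_i$-th roots of unity, whose order is prime to $p$. At a point of $Y_i$ with $x_0=0$ we have $f(x)=0$ and $x_i=1$. Since $f$ is isolated, the Euler relation shows that $f_{x_j}(x)\ne0$ for some $j\ne i$. Thus both $Y_i$ and its divisor $\{x_0=0\}$ are smooth over $\A^2$ at this point. The extension by zero of $\Ql$ from the complement of the divisor is therefore locally acyclic there, also after base change. This property passes to finite direct images and to direct summands. Hence $\iota_!\Ql$ is locally acyclic over $\A^2$ along $\{x_0=0\}$.

On the open part, $\pi$ is smooth outside the zero set of $J_F$, and this set lies over $\{t=0\}$. Proper direct images of locally acyclic sheaves are lisse, which proves (a). For (b) restrict to $s=1$ and take the vanishing cycle triangle of $\iota_!\Ql$ at $t=0$.
\end{proof}

The next proof adapts the argument by which Serre and Tate \cite{ST68} exclude wild ramification for abelian varieties of small dimension.

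\begin{proposition}\label{prop:count}
Let $k$ be finite, $p>\max\{\mu,d\}$ and $F$ concentrated. For every finite extension $k'$ of $k$ and all $s,t\in k'$ we have
\[
\#\{x\in k'^n\mid F(x,s)=t\}=\#\{x\in k'^n\mid f(x)=t\}.
\]
\end{proposition}

\begin{proof}
For a variety over a local field, the alternating sum of the traces of an element of the inertia group on the $\ell$-adic cohomology with compact support is an integer \cite[Thm.~B]{Och99}. By Lemma~\ref{lem:lisse}(b) the traces on $\Phi$ are then integers too.

The wild inertia group acts on $\Phi$ through a finite $p$-group. Suppose that this action is not trivial, so that some element acts with order $p$. As its trace is rational, all $p-1$ primitive $p$-th roots of unity occur as eigenvalues. Thus $\dim\Phi\ge p-1$ and $\Sw\Phi\ge1$, and \eqref{eq:deligne} gives the contradiction $\mu\ge p$. So $\Phi$ is tame. By Lemma~\ref{lem:lisse}(b) all sheaves $R^ih_!\Ql$ are tamely ramified at $0$.

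Fix $t\in k'\setminus\{0\}$. The restriction of $R^i\pi_!\Ql$ to the line $\A^1\times\{t\}$ is lisse. Since $F$ is QH, over $s\ne0$ it is the pull back of $R^ih_!\Ql$ under $s\mapsto t/s^d$. It is therefore tame at $s=\infty$. The affine line over $\bar k$ has no non-trivial connected tame covering, so the sheaf comes from $\operatorname{Spec}k'$. By Grothendieck's trace formula the number of points does not depend on $s$. The case $t=0$ follows, because for each $s$ the numbers add up to $(\#k')^n$.
\end{proof}

\section{Weighted valuations and Dwork cohomology}\label{sec:dwork}

In this section $k=\mathbb F_q$ with $q=p^r$, and $F$ is a lower deformation of $f$. We recall Dwork's complex \cite{Dwo62}, in the form used by Adolphson and Sperber \cite[Sec.~2]{AS00}. We rescale the variables so that the estimates become simple.

Let $v$ be the $p$-adic valuation with $v(p)=1$, and let
\[
E(T)=\exp\Big(\sum_{i\ge0}T^{p^i}/p^i\Big)\in\mathbb Z_p[[T]]
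\]
be the Artin--Hasse series. Choose a zero $\gamma$ of $\sum_iT^{p^i}/p^i$ with $v(\gamma)=1/(p-1)$. It is a uniformiser of $\mathbb Q_p(\zeta_p)$. Choose $\rho$ with $\rho^d=\gamma$ and put $\varpi=\rho^{p-1}$, so that $v(\varpi)=1/d$. Let $\Lambda$ be the unramified extension of degree $r$ of $\mathbb Q_p(\rho)$, let $\tau$ be its Frobenius automorphism, and let $\OO$ be its ring of integers. Then $\OO/\rho\OO=k$.

Put $z=(x,s)$. We write formal differential forms over $\Lambda$ as
\[
\omega=\sum_{\nu,I}a_{\nu,I}\,z^\nu\frac{\dd z_I}{z_I},\qquad\nu_i\ge1\text{ for }i\in I.
\]
The \emph{weight} of a term is the weighted degree $|\nu|$ of $z^\nu$. For $0\le c\le1$ we define
\[
v_c(\omega)=\inf\big\{v(a_{\nu,I})-c|\nu|/d\big\}.
\]
For $0<c<1$ let $\Omega^i_c$ be the Banach space of $i$-forms with $v(a_{\nu,I})-c|\nu|/d\to\infty$.

Let $\hat F=\sum_\nu b_\nu z^\nu$ be the lift of $F$ with Teichm\"uller coefficients, and set
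\[
\Theta=\prod_\nu E(b_\nu z^\nu),\qquad
H=\sum_{j\ge0}\kappa_j\sum_\nu(b_\nu z^\nu)^{p^j},\qquad
\kappa_j=\gamma^{-p^j}\sum_{i\le j}\frac{\gamma^{p^i}}{p^i}.
\]
Then $\Theta$ is a unit of $\OO[[z]]$ and $\kappa_0=1$. Replacing the sum over $i\le j$ by minus the sum over $i>j$, we get $v(p^j\kappa_j)=p^j-1$. Consequently
\begin{equation}\label{eq:dH}
\dd H\equiv\dd\hat F\pmod p,\qquad v_c(\dd H-\dd\hat F)\ge-c+(p-1)(1-c).
\end{equation}
In particular $v_c(\dd H)\ge-c$ for $0\le c\le1$. Define an additive operator $\psi$ by
\[
\psi\Big(az^{p\nu}\frac{\dd z_I}{z_I}\Big)=\tau^{-1}(a)\,\varpi^{|\nu|}z^\nu\frac{\dd z_I}{z_I},
\]
and let it kill the terms whose exponent is not divisible by $p$. Dwork's operators are
\[
\Psi(\omega)=\psi(\Theta\omega),\qquad D_i=z_i\partial_{z_i}+z_iH_{z_i},\qquad
D=\sum_i\frac{\dd z_i}{z_i}\wedge D_i=\dd+\dd H\wedge.
\]
The substitution $z_i=\rho^{w_i}Z_i$, with $w_{n+1}=1$, turns them into the usual ones, with $\psi(Z^{p\nu})=Z^\nu$. The $D_i$ commute with each other, and $\Psi D_i=pD_i\Psi$. Directly from the definition we get the basic estimate
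\begin{equation}\label{eq:Psi}
v_1(\Psi\omega)\ge v_0(\omega).
\end{equation}

The operator $\Psi^r$ is $\Lambda$-linear and completely continuous on $\Omega_c^i$, and the maps $q^{n+1-i}\Psi^r$ form an endomorphism of the complex $(\Omega^\bullet_c,D)$. Let $\chi$ be the character of $\mathbb F_p$ with $\chi(1)=E(\gamma)$, and put
\[
S_m(F)=\sum_{z\in\mathbb F_{q^m}^{n+1}}\chi\big(\operatorname{Tr}_{\mathbb F_{q^m}/\mathbb F_p}F(z)\big),\qquad
L(F,T)=\exp\Big(\sum_{m\ge1}S_m(F)\frac{T^m}m\Big).
\]
Dwork's trace formula, see \cite[Sec.~2]{AS00}, states that
\begin{equation}\label{eq:trace}
L(F,T)=\prod_{i=0}^{n+1}\det\big(1-q^{n+1-i}T\Psi^r\mid\Omega^i_c\big)^{(-1)^{i+1}}.
\end{equation}
The determinants depend only on the matrix of $\Psi^r$ on the monomials, so the choice of weights in the norm plays no role. Setting $s=0$ gives the corresponding objects for $f$, and \eqref{eq:trace} holds for $f$ with $n$ in place of $n+1$.

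Let $\Omega^i_{c,x}\subset\Omega^i_c$ consist of the forms not involving $\dd s$. These spaces form a complex with differential $D_x=\dd_x+\dd_xH\wedge$. Multiplying a monomial basis of $M_f$ by $\dd x_1\wedge\dots\wedge\dd x_n$, we obtain forms $e_1,\dots,e_\mu$. We number them so that $e_1=\dd x_1\wedge\dots\wedge\dd x_n$. Their weights $a_i$ satisfy
\[
a_1<a_i\le a_1+\sigma\qquad\text{for }i>1.
\]
Let $M_c\subset\Omega^n_{c,x}$ be the closed span of the forms $s^me_i$, $m\ge0$. The following lemma is the usual passage from the Koszul complex to Dwork's complex (cf.\ \cite{Dwo62,AS00}). We include the proof because we need the exact estimates.

\begin{lemma}\label{lem:reduction}
Let $0<c<1$.
\begin{enumerate}
\item The complex $(\Omega^\bullet_{c,x},D_x)$ is exact in degrees less than $n$, and
\[
\Omega^n_{c,x}=M_c\oplus D_x\Omega^{n-1}_{c,x}.
\]
\item Every $\omega\in\Omega^n_{c,x}$ can be written as $\omega=[\omega]+D_x\beta$ with $[\omega]\in M_c$ and
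\[
v_c([\omega])\ge v_c(\omega),\qquad v_c(\beta)\ge v_c(\omega)+c.
\]
\item If $\omega\in\Omega^n_{c,x}$ for all $0<c<1$, then $[\omega]$ and $\beta$ can be taken independent of $c$, and the estimates hold for all $0\le c\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N^\bullet$ be the complex of forms in $\dd x_1,\dots,\dd x_n$ with coefficients in $\OO[x,s]$ and differential $\partial=\dd_x\hat F\wedge$, where in degree $n$ we divide by $\bigoplus_i\OO[s]e_i$. By Lemma~\ref{lem:free} it is exact modulo $\rho$. Since $\partial$ raises the weight by $d$, it is a direct sum of bounded complexes of free $\OO$-modules of finite rank. Hence it is contractible. That is, there is an $\OO$-linear map $\eta$ which lowers the weight by $d$ and satisfies $\partial\eta+\eta\partial=\mathrm{id}$.

Let $N_c^\bullet$ be obtained from $\Omega^\bullet_{c,x}$ by dividing by $M_c$ in degree $n$. The map $\eta$ extends to $N^\bullet_c$ and increases $v_c$ by at least $c$. By \eqref{eq:dH} the operator $R=D_x-\partial$ satisfies
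\[
v_c(R\omega)\ge v_c(\omega)-c+\min\{c,(p-1)(1-c)\}.
\]
Thus $U=D_x\eta+\eta D_x=\mathrm{id}+R\eta+\eta R$ is an isometry of $N^\bullet_c$, and it is inverted by the geometric series. It commutes with $D_x$. So every cocycle $\omega$ of $N^\bullet_c$ equals $D_x\beta$ for $\beta=\eta U^{-1}\omega$, and $v_c(\beta)\ge v_c(\omega)+c$. As $D_x$ lowers $v_c$ by at most $c$, this proves (b) and the exactness in (a).

If $D_x\beta\in M_c$, then $\beta$ is a cocycle of $N^\bullet_c$. It is therefore a coboundary, and $D_x\beta=0$. So the sum in (a) is direct. Finally, the formula for $\beta$ does not involve $c$, and the estimates for $c=0$ and $c=1$ follow by passing to the limit.
\end{proof}

By Lemma~\ref{lem:reduction} the operators $\Psi$ and $D_s=s\partial_s+sH_s$ induce operators on $M_c$. We denote them by $\Psi$ and $\nabla$. They satisfy $\Psi\nabla=p\nabla\Psi$. The lemma also holds, with the same proof, for $f$ in the variables $x$ alone. The role of $M_c$ is then played by $M^0=\bigoplus_i\Lambda e_i$. By the uniqueness of $[\omega]$, evaluation at $s=0$ is a map $M_c\to M^0$ which commutes with $\Psi$.

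\begin{lemma}\label{lem:onto}
For each $i$ there is an $e_i'\in\bigoplus_j\OO e_j$ with $\Psi e_i'=\varpi^{a_i}e_i$ in $M^0$. In particular, $\Psi$ is bijective on $M^0$.
\end{lemma}

\begin{proof}
We work at $s=0$. Write $e_i=x^\nu\,\dd x/x$, where $\dd x/x=\bigwedge_j\dd x_j/x_j$. The form $\omega=\Theta^{-1}x^{p\nu}\,\dd x/x$ has coefficients in $\OO$, and $\Psi\omega=\varpi^{a_i}e_i$. Let $\omega_N$ be the sum of its terms of weight at most $N$. By \eqref{eq:Psi} we have $v_1(\Psi(\omega-\omega_N))\ge0$, and all terms of $\Psi(\omega-\omega_N)$ have weight greater than $N/p$. So this form tends to zero with respect to $v_c$ for $c<1$. It follows that $\Psi[\omega_N]\to\varpi^{a_i}e_i$ in $M^0$. By Lemma~\ref{lem:reduction}(c) all $[\omega_N]$ lie in the compact set $\bigoplus_j\OO e_j$. We take a limit point as $e'_i$.
\end{proof}

\begin{proposition}\label{prop:horizontal}
Let $F$ be concentrated and $p>\max\{\mu,d\}$. Then each $y_0\in M^0$ is the constant term of a unique series
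\[
\xi=\sum_{m\ge0}s^my_m,\qquad y_m\in M^0,
\]
which lies in $M_c$ for all $0<c<1$ and satisfies $\nabla\xi=0$. If $y_0$ has coefficients in $\OO$, then so has $y_m$ for all $m<p$.
\end{proposition}

\begin{proof}
We have $\nabla e_j=[sH_se_j]=\sum_{m\ge1}s^mA_me_j$, and the matrices $A_m$ have entries in $\OO$ by Lemma~\ref{lem:reduction}(c). The equation $\nabla\xi=0$ reads
\[
my_m=-\sum_{l=1}^mA_ly_{m-l}\qquad(m\ge1).
\]
This proves the uniqueness and the last assertion. It remains to show for each $c$ that the kernel of $\nabla$ on $M_c$ has dimension at least $\mu$.

For $\omega'\in\Omega^i_{c,x}$ and $\omega''\in s\Omega^{i-1}_{c,x}$ we have
\[
D\Big(\omega'+\frac{\dd s}s\wedge\omega''\Big)=D_x\omega'+\frac{\dd s}s\wedge(D_s\omega'-D_x\omega'').
\]
By Lemma~\ref{lem:reduction}(a) the cohomology $\mathcal H^i$ of $(\Omega^\bullet_c,D)$ therefore vanishes for $i<n$, and $\mathcal H^n=\ker(\nabla:M_c\to sM_c)$.

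Let $\lambda\ne0$ lie in a finite extension of $\Lambda$, and extend scalars to this field. By Riesz theory \cite[Prop.~12]{Ser62}, $\Omega^i_c$ is the direct sum of the kernel and the image of a high power of $q^{n+1-i}\Psi^r-\lambda$. This operator is invertible on the image. The dimension of the kernel is the order at $T=1/\lambda$ of the $i$-th determinant in \eqref{eq:trace}. These decompositions split the complex. Hence, with the index $\lambda$ denoting generalised eigenspaces,
\[
\ord_{T=1/\lambda}L(F,T)^{(-1)^{n+1}}=\dim\mathcal H^n_\lambda-\dim\mathcal H^{n+1}_\lambda\le\dim\mathcal H^n_\lambda.
\]
The same argument for $f$ shows that the order of $L(f,qT)^{(-1)^{n+1}}$ at $1/\lambda$ is the multiplicity of $\lambda$ as an eigenvalue of $q\Psi^r$ on $M^0$. By Lemma~\ref{lem:onto} these multiplicities, for $\lambda\ne0$, add up to $\mu$.

Now Proposition~\ref{prop:count} gives $S_m(F)=q^mS_m(f)$, that is $L(F,T)=L(f,qT)$. Summing over $\lambda$ we obtain $\dim\mathcal H^n\ge\mu$.
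\end{proof}

Estimating solutions of a differential equation by means of Frobenius is a method of Dwork. In our situation it shows that a coefficient of maximal $p$-adic size cannot raise the weight.

\begin{proposition}\label{prop:KS}
Let $F$ be concentrated and $p>\max\{\mu,d,\sigma\}$. Then $F_s\in J_F$.
\end{proposition}

\begin{proof}
Let $\xi_i=\sum_{j,m}y_{ijm}s^me_j$ be the horizontal section with constant term $e_i$, and put
\[
u=\min_{i,j,m}v(y_{ijm}).
\]
The minimum exists since $\xi_i\in M_c$, and $u\le0$ since $y_{ii0}=1$.

Let $\xi_i'$ be the horizontal section whose constant term is the element $e_i'$ of Lemma~\ref{lem:onto}. It is an $\OO$-linear combination of the $\xi_j$, so $v_0(\xi_i')\ge u$. The section $\Psi\xi_i'$ is horizontal with constant term $\varpi^{a_i}e_i$, and hence it equals $\varpi^{a_i}\xi_i$. By \eqref{eq:Psi} and Lemma~\ref{lem:reduction}(c) we get $v_1(\varpi^{a_i}\xi_i)\ge u$. This means
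\begin{equation}\label{eq:key}
v(y_{ijm})\ge u+\frac{m+a_j-a_i}d\qquad\text{for all }i,j,m.
\end{equation}
Choose indices with $v(y_{ijm})=u$. Then \eqref{eq:key} forces $m\le a_i-a_j\le\sigma<p$. So $y_{ijm}\in\OO$ by Proposition~\ref{prop:horizontal}, and we conclude that $u=0$.

Now take $i=1$. We have $m+a_j>a_1$ unless $m=0$ and $j=1$. Thus \eqref{eq:key} yields
\[
\xi_1\equiv e_1\pmod\rho\qquad\text{and}\qquad v_1(\xi_1)\ge-a_1/d.
\]
Since $\nabla\xi_1=0$, Lemma~\ref{lem:reduction}(c) gives $D_s\xi_1=D_x\beta$ with
\[
v_0(\beta)\ge0,\qquad v_1(\beta)\ge v_1(D_s\xi_1)+1\ge v_1(\xi_1)\ge-a_1/d.
\]
So the reduction $\bar\beta$ of $\beta$ modulo $\rho$ is a polynomial form whose terms have weight at most $a_1$. Reducing the equation $D_s\xi_1=D_x\beta$ with the help of \eqref{eq:dH}, we obtain
\[
sF_s\,e_1=\dd_x\bar\beta+\dd_xF\wedge\bar\beta.
\]
The left hand side has weight $a_1+d$, and $\dd_x\bar\beta$ has no terms of this weight. Comparing the terms of weight $a_1+d$ shows $sF_s\in J_F$. By Lemma~\ref{lem:free} we may cancel $s$.
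\end{proof}

\section{The $\mu$-constant stratum and the modality}\label{sec:main}

We return to the algebraically closed field $K$. Throughout this section $f\in\m^2$ is an isolated QH polynomial of type $(w;d)$, and we assume
\[
p>\max\{\mu,d,\sigma\}.
\]

\begin{theorem}[Polynomials with one critical value]\label{thm:rigid}
Let $F\in K[x,s]$ be a concentrated lower deformation of $f$.
\begin{enumerate}
\item We have $F_s\in J_F$.
\item There is an automorphism of $K[x]$ which adds to each $x_i$ terms of weighted degree less than $w_i$ and maps $F(x,1)$ to $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Consider the affine space of all QH polynomials $F$ of type $((w,1);d)$. The conditions that $F(x,0)$ is isolated, that $F$ is concentrated and that $F_s\notin J_F$ are constructible and defined over $\mathbb F_p$. For the last one note that it is a rank condition in weighted degree $d-1$. If they had a common solution over $K$, they would have one over a finite field. This contradicts Proposition~\ref{prop:KS}.

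(b) Suppose that $F\equiv f+s^mf_m\pmod{s^{m+1}}$ with $1\le m\le d$ and $f_m\in K[x]$. By (a) and Lemma~\ref{lem:free} we have $F_s/s^{m-1}\in J_F$. Setting $s=0$ and using $m<p$, we get $f_m=\sum_ib_if_{x_i}$ with $b_i$ QH of degree $w_i-m$. The substitution $x_i\mapsto x_i-s^mb_i$ is an automorphism, since $b_i$ involves only variables of weight less than $w_i$. It turns $F$ into a concentrated lower deformation which is congruent to $f$ modulo $s^{m+1}$. After at most $d$ steps we arrive at $f$, and we put $s=1$.
\end{proof}

Let $g$ be SQH with principal part $f$, and let $x^\beta$, $\beta\in B$, be a monomial basis of $\m/\m\jj(f)$. Each $x_jf_{x_i}$ is the initial form of $x_jg_{x_i}$. So these monomials span the graded space associated with the weighted filtration of $\m/\m\jj(g)$, and hence they span $\m/\m\jj(g)$ itself (cf.\ \cite[Sec.~3]{BGM11}). Both quotients have dimension $\mu+n-1$, because both Jacobian ideals have colength $\mu$ and are minimally generated by $n$ elements. We may therefore use this $B$ in \eqref{eq:unfolding}.

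\begin{theorem}[The $\mu$-constant stratum]\label{thm:stratum}
Let $g$ be SQH of type $(w;d)$ and let $p>\max\{\mu,d,\sigma\}$. Then in a neighbourhood of $t=0$ we have
\[
\Delta_\mu=\{t\in K^B\mid t_\beta=0\text{ whenever }w\cdot\beta<d\}.
\]
\end{theorem}

\begin{proof}
Denote the right hand side by $\Delta^+$. For $t\in\Delta^+$ near $0$ the series $G_t$ is SQH of type $(w;d)$, so $t\in\Delta_\mu$.

A series $G$ over any field has $\mu(G)\ge\mu$ if and only if $\jj(G)+\m^\mu$ has colength at least $\mu$. This is a closed condition on finitely many coefficients of $G$. Suppose that the theorem fails. By curve selection there are then series $t_\beta(u)\in uK[[u]]$ such that $G_{t(u)}$ has Milnor number at least $\mu$ over $K((u))$, and such that
\[
\varepsilon=\min\Big\{\frac{\ord t_\beta(u)}{d-w\cdot\beta}\;\Big|\;\beta\in B,\ w\cdot\beta<d\Big\}
\]
is finite. After replacing $u$ by a power of $u$, the number $\varepsilon$ is a positive integer. The series
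\[
u^{-\varepsilon d}\,G_{t(u)}(u^{\varepsilon w_1}x_1,\dots,u^{\varepsilon w_n}x_n)
\]
has coefficients in $K[[u]]$. Its value at $u=0$ has the form
\[
h=f+\sum_{\beta\in B,\ w\cdot\beta<d}c_\beta x^\beta,
\]
where not all $c_\beta$ vanish. By closedness $\mu(h)\ge\mu$. So Lemma~\ref{lem:free} shows that the origin is the only critical point of $h$. As $h(0)=0$, the lower deformation $F$ with $F(x,1)=h$ is concentrated.

Write $F\equiv f+s^mf_m\pmod{s^{m+1}}$ with $f_m\ne0$. Then $0<m<d$, and $f_m\notin\m\jj(f)$ by the choice of $B$. By Theorem~\ref{thm:rigid}(a) and Lemma~\ref{lem:free} there are $b_i\in K[x,s]$ with
\begin{equation}\label{eq:Fs}
F_s=s^{m-1}\sum_ib_iF_{x_i}.
\end{equation}
The derivation $\delta=\partial_s-s^{m-1}\sum_ib_i\partial_{x_i}$ annihilates $F$. Differentiating this identity gives
\[
\delta(F_{x_j})=s^{m-1}\sum_i(\partial_{x_j}b_i)F_{x_i}\in J_F.
\]
Hence $\delta$ acts on $A=K(s)[x]/J_FK(s)[x]$. This is a local ring of length $\mu$, and its maximal ideal is generated by the $x_i$. Let $N$ be minimal with $x_i^N=0$ in $A$. Then $1\le N\le\mu<p$ and $Nx_i^{N-1}\delta(x_i)=0$, so $\delta(x_i)$ is not a unit. This means that $b_i(0,s)=0$ for all $i$.

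Dividing \eqref{eq:Fs} by $s^{m-1}$ and setting $s=0$, we get $mf_m\in\m\jj(f)$. Since $m<p$, this is a contradiction.
\end{proof}

\begin{corollary}[Arnol'd's formula]\label{cor:modality}
If $g$ is SQH of type $(w;d)$ and $p>\max\{\mu,d,\sigma\}$, then $\rmod(g)=m_0(w;d)$.
\end{corollary}

\begin{proof}
The kernel of $\m/\m\jj(f)\to M_f$ is spanned by the $f_{x_i}$, and the cokernel is spanned by $1$. So the map is bijective in degrees at least $d$. Thus $\dim\Delta^+=m_0(w;d)$, and the claim follows from Theorem~\ref{thm:stratum} and \eqref{eq:svoray}.
\end{proof}

\begin{corollary}[Equimultiplicity]\label{cor:equimult}
Let $g$ be SQH of type $(w;d)$ and let $p>\max\{\mu,d,\sigma\}$. Let $g_t\in\m$ be an algebraic family of power series over a variety $T$, with $g_{t_0}=g$. For $t$ near $t_0$, every $g_t$ with $\mu(g_t)=\mu$ is right equivalent to an SQH series of type $(w;d)$, and $\ord(g_t)=\ord(g)$.
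\end{corollary}

\begin{proof}
The unfolding \eqref{eq:unfolding} is right complete \cite[Prop.~2.14]{GN16}. That is, on an \'etale neighbourhood of $t_0$ there is a morphism $\varphi$ to $K^B$ with $\varphi(t_0)=0$ such that $g_t$ is right equivalent to $G_{\varphi(t)}$. The first claim now follows from Theorem~\ref{thm:stratum}.

For the second claim let $w_1$ be the largest weight. An SQH series of type $(w;d)$ has order at least $\lceil d/w_1\rceil$. Its principal part is not singular along the $x_1$-axis, so it contains a monomial $x_1^ax_j$. From $d=aw_1+w_j$ we get $a+1=\lceil d/w_1\rceil$. Hence the order depends only on the type.
\end{proof}

\begin{remark}
The constructible set in the proof of Theorem~\ref{thm:rigid}(a) is defined over $\mathbb Z$. It has no points in large characteristic, and so it has none in characteristic zero. Thus our argument also proves Theorem~\ref{thm:stratum} over $\mathbb C$, which is Varchenko's theorem, without Hodge theory.
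\end{remark}

\section{Examples}\label{sec:examples}

We first evaluate the formula in two cases. Then we show that the Milnor number is the correct term in the bound \eqref{eq:bound}.

\begin{example}[Homogeneous principal parts]
Let $n\ge2$, $w=(1,\dots,1)$ and $d\ge3$. Both $d$ and $\sigma=n(d-2)$ are at most $\mu=(d-1)^n$, so our results hold for all $p>(d-1)^n$. For instance, an ordinary $d$-fold point of a plane curve has right modality $(d-2)(d-3)/2$ if $p>(d-1)^2$. An isolated cubic form in $n$ variables has right modality $2^n-1-n-\binom n2$ if $p>2^n$.\hfill$\Box$
\end{example}

\begin{example}[One variable]
Let $f=x^d$ with $p\nmid d$, so that $\mu=d-1$. Here \eqref{eq:bound} is equivalent to $p>\mu$. The inner modality is zero, while $\rmod(f)=\lfloor\mu/p\rfloor$ by \cite{Ngu14}. So Arnol'd's formula holds exactly in the range \eqref{eq:bound}.\hfill$\Box$
\end{example}

In one variable the additional moduli come from $p$-th powers. One might hope that in general it is enough to assume $p>d$, since then no such powers occur below the principal part. This is far from true.

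\begin{example}[Binary forms]\label{ex:binary}
Let $e,i,j$ be integers with
\begin{equation}\label{eq:eij}
i,j\ge2,\qquad i+j\le e,\qquad p=ei-j.
\end{equation}
Then $p\ge e+2$, so $e^2\ne1$ in $K$. Consider
\[
h_t=x^ey+xy^e+t\,x^iy^j,\qquad t\in K.
\]
On the $x$-axis we have $\partial_yh_t=x^e$, and on the $y$-axis we have $\partial_xh_t=y^e$. Moreover,
\[
e\,x\,\partial_xh_t-y\,\partial_yh_t=(e^2-1)x^ey+(ei-j)\,t\,x^iy^j=(e^2-1)x^ey.
\]
So the origin is the only critical point of $h_t$. In particular $h_0$ is an isolated form of degree $d=e+1$, and $\mu(h_t)=e^2$ for all $t$ by Lemma~\ref{lem:free}. But for $t\ne0$ the order drops to $i+j$. Hence the conclusion of Corollary~\ref{cor:equimult} fails, and with it that of Theorem~\ref{thm:stratum}.

For example, $x^{11}y+xy^{11}+tx^9y^2$ is $\mu$-constant for $p=97$. Here $d=12$, $\sigma=20$ and $\mu=121$.\hfill$\Box$
\end{example}

\begin{proposition}
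Let $0<\varepsilon<1$. For every sufficiently large prime $p$ there is an isolated binary form in characteristic $p$ with
\[
p>\max\{(1-\varepsilon)\mu,\ d,\ \sigma\}
\]
which has a $\mu$-constant deformation that is not equimultiple.
\end{proposition}

\begin{proof}
The number $p+1$ has $p^{o(1)}$ divisors. So for large $p$ there is an integer $a$ with
\[
2\sqrt p+1\le a\le2\sqrt p+p^{1/4}
\]
which is not the sum of two integers with product $p+1$. Let $i$ be the least positive integer with $i(a-i)\ge p$, and put $e=a-i$ and $j=ei-p\ge0$. Since $a^2-4p=O(p^{3/4})$, both $i$ and $e$ are $\sqrt p+O(p^{3/8})$.

We have $j\ne0$ because $p$ is prime, and $j\ne1$ by the choice of $a$. The minimality of $i$ gives $(i-1)(e+1)<p$, which means $i+j\le e$. So \eqref{eq:eij} holds, and Example~\ref{ex:binary} applies. In it $\mu=e^2=(1+o(1))p$, while $d$ and $\sigma$ are $O(\sqrt p)$.
\end{proof}

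\begin{thebibliography}{BGM11}

\bibitem[Arn74]{Arn74} V.~I. Arnol'd, \emph{Normal forms of functions in neighbourhoods of degenerate critical points}, Russian Math. Surveys \textbf{29} (1974), no.~2, 10--50.

\bibitem[AS00]{AS00} A.~Adolphson and S.~Sperber, \emph{Exponential sums on $\mathbf A^n$}, Israel J. Math. \textbf{120} (2000), 3--21.

\bibitem[BGM11]{BGM11} Y.~Boubakri, G.-M. Greuel and T.~Markwig, \emph{Normal forms of hypersurface singularities in positive characteristic}, Mosc. Math. J. \textbf{11} (2011), 657--683.

\bibitem[Del73]{Del73} P.~Deligne, \emph{La formule de Milnor}, SGA~7~II, Exp.~XVI, Lecture Notes in Math. 340, Springer, 1973, 197--211.

\bibitem[Dwo62]{Dwo62} B.~Dwork, \emph{On the zeta function of a hypersurface}, Publ. Math. IH\'ES \textbf{12} (1962), 5--68.

\bibitem[Gab74]{Gab74} A.~M. Gabrielov, \emph{Bifurcations, Dynkin diagrams, and modality of isolated singularities}, Funct. Anal. Appl. \textbf{8} (1974), 94--98.

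\bibitem[GK75]{GK75} A.~M. Gabrielov and A.~G. Kushnirenko, \emph{Description of deformations with constant Milnor number for homogeneous functions}, Funct. Anal. Appl. \textbf{9} (1975), 329--331.

\bibitem[GN16]{GN16} G.-M. Greuel and H.~D. Nguyen, \emph{Right simple singularities in positive characteristic}, J. Reine Angew. Math. \textbf{712} (2016), 81--106.

\bibitem[Gre86]{Gre86} G.-M. Greuel, \emph{Constant Milnor number implies constant multiplicity for quasihomogeneous singularities}, Manuscripta Math. \textbf{56} (1986), 159--166.

\bibitem[HK12]{HK12} C.~Hertling and R.~Kurbel, \emph{On the classification of quasihomogeneous singularities}, J. Singul. \textbf{4} (2012), 131--153.

\bibitem[Ill03]{Ill03} L.~Illusie, \emph{Perversit\'e et variation}, Manuscripta Math. \textbf{112} (2003), 271--295.

\bibitem[Ngu14]{Ngu14} H.~D. Nguyen, \emph{The right classification of univariate power series in positive characteristic}, J. Singul. \textbf{10} (2014), 235--249.

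\bibitem[Ngu19]{Ngu19} H.~D. Nguyen, \emph{Right unimodal and bimodal singularities in positive characteristic}, Int. Math. Res. Not. (2019); arXiv:1507.03554.

\bibitem[Och99]{Och99} T.~Ochiai, \emph{$l$-independence of the trace of monodromy}, Math. Ann. \textbf{315} (1999), 321--340.

\bibitem[OSh87]{OSh87} D.~O'Shea, \emph{Topologically trivial deformations of isolated quasihomogeneous hypersurface singularities are equimultiple}, Proc. Amer. Math. Soc. \textbf{101} (1987), 260--262.

\bibitem[PS26]{PS26} D.~Pomerleano and P.~Seidel, \emph{The quantum connection and its mod $p$ reduction}, arXiv:2606.28256 (2026).

\bibitem[Ser62]{Ser62} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES \textbf{12} (1962), 69--85.

\bibitem[ST68]{ST68} J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

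\bibitem[Svo26]{Svo26} Y.~Svoray, \emph{Determinacy and modality in positive characteristic}, arXiv:2610.07092 (2026).

\bibitem[Var82]{Var82} A.~N. Varchenko, \emph{A lower bound for the codimension of the stratum $\mu=\mathrm{const}$ in terms of the mixed Hodge structure}, Vestnik Moskov. Univ. Ser.~I Mat. Mekh. (1982), no.~6, 28--31.

\end{thebibliography}

\end{document}
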